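\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\EXP}{\operatorname{Exp}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\In}{\mathit{In}}

\begin{document}
\title{A forward-backward shortest paths algorithm that is optimal\\ for every continuous weight distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wilson and Zwick solved the Single-Source Shortest Paths (SSSP) problem on a complete directed graph with independent exponential weights and sorted adjacency lists in $O(n)$ time, with probability $1-\exp(-\Theta(n/\log n))$. We give one deterministic algorithm that is optimal for \emph{every} continuous weight distribution $F$. It does not know $F$, and it only adds and compares weights. With probability $1-\ee^{-n}$, its running time is within a constant factor of the number of entries that any correct algorithm scanning the lists must read on the same input. For fixed $F$, linear time is possible if and only if $F$ is doubling or is supported on an interval $[a,2a]$. This includes all Weibull distributions, as Wilson and Zwick conjectured. For these distributions we also solve the all-pairs problem in $O(n^2)$ time using only additions and comparisons. Finally, we show that SSSP requires $\Omega(n\log n)$ time in the end-point independent model even with backward scans, which answers the single-source part of another of their questions.
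\end{abstract}

\section{Introduction}

\subsection{Shortest paths}
The SSSP problem asks for the distances from a source $s$ to all vertices of a weighted directed graph, together with a tree of shortest paths. Dijkstra's algorithm solves it in $O(m+n\log n)$ time \cite{Dij,FT}. When the adjacency lists are sorted by weight, a short prefix of each list may suffice, and the running time may be much smaller than $m$. We determine how small it can be on a complete graph with i.i.d.\ weights.

\subsection{Average case results}
Let $\K_n(F)$ be the complete directed graph on $n$ vertices whose weights are independent and have distribution function $F$. In the more general \emph{end-point independent} model of Spira \cite{Spi}, each vertex has an arbitrary list of weights, which is assigned to its outgoing edges in random order. In that model, Moffat and Takaoka \cite{MT} solve SSSP on sorted lists in $O(n\log n)$ expected time, and the All-Pairs Shortest Paths (APSP) problem in $O(n^2\log n)$ expected time. Mehlhorn and Priebe \cite{MP} showed that the first bound is optimal when only outgoing lists are available. Peres \textit{et al.}\ \cite{PSSZ} solved APSP in $O(n^2)$ expected time for uniform and exponential weights.

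Wilson and Zwick \cite{WZ} discovered that scanning the \emph{incoming} lists as well reduces the SSSP time for exponential weights to $O(n)$, with failure probability $\exp(-\Theta(n/\log n))$. Their priority queues use buckets tuned to the distribution. For Weibull weights $\EXP(1)^\sigma$ with $0<\sigma\le1$, they showed that $O(n)$ edges are scanned in expectation, and they conjectured linear bounds for $\sigma>1$. They also asked whether backward scans help in the end-point independent model. We know of no later progress on these questions.

\subsection{A new SSSP algorithm}
A \emph{scanning algorithm} learns about the input only by reading the sorted outgoing and incoming lists, each from its beginning. For a given input, let $\OPT$ be the smallest number of entries read by any correct scanning algorithm. That algorithm may be tailored to the input and is not charged for computation. Always $\OPT\ge n-1$.

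Our main result (Theorem~\ref{T-main}) is a deterministic scanning algorithm, in the comparison-addition model, whose running time $T$ on $\K_n(F)$ satisfies
\[
\Pr\big[\,T>K(\OPT+x)\,\big]\le \ee^{-x}\qquad\text{for all }x\ge0 .
\]
Here $K$ is an absolute constant, and $F$ is any continuous distribution on $(0,\infty)$. It may depend on $n$.

The algorithm has two ingredients. The first is a rule for what to read: while about $k$ vertices remain to be found, scan forward from the $k$ \emph{closest} vertices and backward from the remaining ones. The second is a replacement for the priority queue. Sorting the distances would take $\Omega(n\log n)$ comparisons, and buckets require knowledge of $F$. We instead give a worst-case SSSP algorithm whose running time is linear except for a logarithmic charge for \emph{near ties} (Theorem~\ref{T-core}). In a random graph these charges add up to $O(n)$.

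\subsection{When is linear time possible?}
Call $F$ \emph{doubling}, with constant $C\ge2$, if $F(2y)\le CF(y)$ for all $y>0$. This holds whenever $F(y)=\Theta(y^\alpha)$ near $0$, so it holds for exponential, uniform $[0,1]$ and all Weibull weights. For doubling $F$ our algorithm takes $O(n)$ time with probability $1-\ee^{-n}$. Already for exponential weights this improves the failure probability of \cite{WZ}, and the new exponent has the best possible order.

Conversely, if a fixed continuous $F$ is not doubling and is not supported on an interval $[a,2a]$, then no scanning algorithm runs in linear expected time (Theorem~\ref{T-dichotomy}). For example, the optimal expected time is $\Theta((1+1/\sigma)n)$ for $\EXP(1)^\sigma$, and $\Theta(n\log n)$ for uniform weights on $[1,3]$. For a two-valued distribution we prove an $\Omega(n\log n)$ lower bound that also allows random access to the lists and to the weight matrix (Theorem~\ref{T-lower}). Thus the SSSP bound of Moffat and Takaoka remains optimal in the end-point independent model when backward scans are allowed.

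\subsection{A new APSP algorithm}
The lists do not have to be fully sorted. As a result, for every doubling distribution we solve APSP from the unsorted weight matrix in $O(n^2)$ time, with probability $1-\ee^{-n}$ (Theorem~\ref{T-apsp}). Unlike the algorithms of \cite{PSSZ,WZ}, ours uses no buckets.

\subsection{Related results}
Our reading rule refines the median rule of \cite{WZ}, and our lower bounds extend their adversary arguments. The rule also resembles direction-optimizing breadth-first search \cite{BAP}. Comparison with the best algorithm for each input is the instance optimality of Fagin, Lotem and Naor \cite{FLN}. Haeupler \textit{et al.}\ \cite{HHRTT} studied it for the shortest path between two given vertices.

Linear average time, in the number of edges, is known for bucket-based SSSP algorithms \cite{Mey,Hag,Gol}. In the comparison-addition model, the algorithms of Duan \textit{et al.}\ \cite{DMMSY,DMSY} beat Dijkstra's on sparse directed graphs. Grishin and Zabokritskiy \cite{GZ} obtain $O(n\sqrt{\log n})$ time when the underlying sparse graph is random and the weights are adversarial. These bounds are superlinear, so they cannot replace Theorem~\ref{T-core}. Our proof of that theorem builds on heap selection \cite{Fre}, on Eppstein's use of heap-ordered trees of paths \cite{Epp}, and on the idea of Kaplan \textit{et al.}\ \cite{KKZZ} of expanding an item as soon as a soft heap corrupts it.

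\subsection{Organization of paper}
Section~\ref{S-prelim} fixes notation. Section~\ref{S-verify} shows what every scanning algorithm must read, and Section~\ref{S-alg} presents our algorithm. Section~\ref{S-opt} proves its optimality, and Section~\ref{S-doubling} evaluates its running time. Section~\ref{S-apsp} treats APSP. Section~\ref{S-core} describes the replacement for the priority queue. Section~\ref{S-lower} gives the lower bound for random access, and Section~\ref{S-concl} lists open problems.

\section{Spira's order and two tools}\label{S-prelim}

Let $c(u,v)>0$ be the weight of the edge $(u,v)$, and let $\Out[u]$ and $\In[v]$ be the sorted lists. Except in Section~\ref{S-lower}, inputs are \emph{generic}, meaning that the weights are linearly independent over the rationals. This holds almost surely for continuous $F$. Algorithms are required to output the correct distances on all generic inputs.

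Let $d(v)$ be the distance from $s$ to $v$. Let $v_1=s,v_2,\dots,v_n$ be the vertices in order of distance, where $n\ge2$, and put $d_i=d(v_i)$. The \emph{key} of an edge $e=(u,v)$ is $\key(e)=d(u)+c(e)$. Keys are distinct. We call $e$ a \emph{tree edge} if $\key(e)=d(v)$. For a non-tree edge $e=(u,v)$ define
\[
\gap(e)=\#\{w: d(v)\le d(w)<\key(e)\},\qquad q(e)=\#\{w:d(w)>\key(e)\}.
\]
Spira's algorithm examines the edges in order of key. When it examines $e$, there are $q(e)$ vertices still to be found, and $e$ leads to the $\gap(e)$-th most recently found vertex. A small gap is a near tie.

We use two known deterministic, comparison-based tools.

\emph{Selection} \cite{Fre,KKZZ}. The $b$ smallest nodes of a heap-ordered tree of bounded degree can be found in $O(b)$ time, given constant-time access to the children of a node. The tree may be infinite. Consequently, the $b$ smallest entries of $h$ sorted lists can be found in $O(h+b)$ time.

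\emph{Soft heaps} \cite{Cha,KTZ}. A soft heap with error parameter $\varepsilon\le1/2$ supports insert, find-min and delete in $O(\log(1/\varepsilon))$ amortized time. It may raise the current key of an item, which then becomes \emph{corrupt}. Find-min returns an item of smallest current key. The number of corrupt items in the heap is always at most $\varepsilon$ times the number of insertions so far. At no asymptotic cost, each operation can report the items that it corrupts \cite[Section~2]{KKZZ}.

\section{Verifying distances}\label{S-verify}

Let $J=\lfloor\log_2n\rfloor$ and $n_j=\lfloor n/2^j\rfloor$, so that $n_J=1$ and $n_{J+1}=0$. For $0\le j\le J$,
\begin{equation}\label{E-nj}
n_j/2\le n_j-n_{j+1}\le n_{j+1}+1\le n_j .
\end{equation}
Let $A_j$ be the set of the $n_j$ closest vertices, and $U_j$ the set of the $n_j$ farthest. Put
\[
a_j=d_{n_j},\qquad t_j=d_{n-n_{j+1}},\qquad r_j=t_j-a_j\quad(j\ge1),\qquad r_0=0 .
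\]
Thus $a_j$ is the largest distance in $A_j$, and $t_j$ is the largest distance outside $U_{j+1}$. In particular, $t_0$ is the median distance. The $r_j$ increase with $j$. Let $U_j'=\{v:d(v)\ge t_j\}$, a set of $n_{j+1}+1$ vertices.

\begin{lemma}\label{L-verify}
A correct scanning algorithm reads every tree edge. For each $1\le j\le J$, it also reads all entries lighter than $r_j$ in all lists $\Out[u]$ with $u\in A_j$, or in all lists $\In[v]$ with $v\in U_j'$.
\end{lemma}

\begin{proof}
Slightly lowering an unread tree edge changes a distance without changing anything that was read.

Suppose that $\Out[u]$ and $\In[v]$ both have an unread entry lighter than $r_j$, where $u\in A_j$ and $v\in U'_j$. Since $c(u,v)\ge d(v)-d(u)\ge r_j$, the edge $(u,v)$ lies behind these entries in both lists. Lower its weight to a generic value just below $r_j$. It still lies behind them, so the algorithm behaves as before. But the distance to $v$ is now less than $a_j+r_j=t_j$, so the output is wrong.
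\end{proof}

\section{The forward-backward algorithm}\label{S-alg}

The algorithm uses the following subroutine, which is constructed in Section~\ref{S-core}.

\begin{theorem}\label{T-core}
Let $H$ be a directed graph with $\nu$ vertices, positive weights and a source $s$. Assume that the edges with reachable tails have distinct keys, and that the outgoing edges of each vertex are stored in a heap-ordered binary tree, for instance a sorted list. Given $k$, a deterministic comparison-addition algorithm finds the $k$ closest vertices, with their distances and tree edges, or reports that fewer than $k$ are reachable. If the $k$-th closest vertex has distance $t<\infty$, the running time is
\[
O\Big(\nu+\sum_{e}\Big(1+\log\frac{k}{\gap(e)}\Big)\Big),
\]
where the sum is over the non-tree edges of key at most $t$.
\end{theorem}

\subsection{Description of the algorithm}
Phase $j$, for $j=0,\dots,J$, finds the vertices of $U_j\setminus U_{j+1}$. Phase $0$ runs the subroutine on the input graph with $k=n-n_1$.

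Phase $j\ge1$ first finds $A_j$ and $a_j$ by linear-time selection from $A_{j-1}$ (from $V\setminus U_1$ if $j=1$). Each list $\Out[u]$ has a pointer, which is kept between phases. For each $u\in A_j$, the pointer is advanced past the edges of key at most $t_{j-1}$. The \emph{candidates} of the phase are
\begin{itemize}
\item the remaining entries $(u,v)$ of $\Out[u]$, for $u\in A_j$, with \emph{tag} $d(u)+c(u,v)$;
\item all entries $(u,v)$ of $\In[v]$, for $v\in U_j$, with tag $a_j+c(u,v)$.
\end{itemize}
They form $2n_j$ lists sorted by tag. The phase makes the following \emph{attempt} for $B=n_j,2n_j,4n_j,\dots$, until one succeeds.
\begin{enumerate}
\item Select the $B$ candidates with the smallest tags, and let $\eta$ be the largest selected tag. If there are at most $B$ candidates, select them all and let $\eta=\infty$.
\item Build a graph $H$ on $U_j\cup\{s\}$ from the selected edges $(u,v)$ with $v\in U_j$. If $u\in U_j$, keep the edge. Otherwise replace it by an edge $(s,v)$ of weight $d(u)+c(u,v)$. Keep only the lightest edge from $s$ to each vertex, and heapify the outgoing edges of every vertex.
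\item Run the subroutine on $H$, with $k=n_j-n_{j+1}+1$, for at most $B$ steps. The attempt succeeds if it returns $k$ vertices, all at distance less than $\eta$.
\end{enumerate}
An attempt takes $O(B)$ time. The graph $H$ is again generic, so the subroutine applies.

\subsection{Correctness of the algorithm}

\begin{lemma}\label{L-correct}
For $v\in U_j$, the distance $d_H(v)$ in $H$ is at least $d(v)$, with equality if $d(v)<\eta$. Hence a successful attempt returns $s$ and $U_j\setminus U_{j+1}$, with the correct distances.
\end{lemma}

\begin{proof}
Each path from $s$ in $H$ represents a path of the same length in the input, so $d_H\ge d$. An edge $(u,v)$ with $v\in U_j$ has key greater than $t_{j-1}$. If $u\in A_j$, it is therefore a candidate whose tag equals its key. If $u\notin A_j$, then $d(u)>a_j$, so its entry in $\In[v]$ has a tag smaller than its key. Thus every edge into $U_j$ of key less than $\eta$ is selected. A shortest path never leaves $U_j$ after entering it, so equality holds when $d(v)<\eta$. The last claim follows.
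\end{proof}

\subsection{Complexity of the algorithm}
Let $\operatorname{out}(S,r)$ be the number of edges of weight at most $r$ with tail in $S$. Let $\operatorname{in}(S,r)$ be the number with head in $S$. Define
\[
X=\sum_{j=1}^J\big(\operatorname{out}(A_{j-1},r_j)+\operatorname{in}(U_j,r_j)\big),\qquad
\Gamma=\sum_{e:\ \gap(e)\le q(e)}\Big(1+\ln\frac{q(e)}{\gap(e)}\Big),
\]
where the second sum is over non-tree edges.

\begin{lemma}\label{L-time}
On every generic input, $T=O(n+X+\Gamma)$.
\end{lemma}

\begin{proof}
Let $\Gamma_j$ be the part of $\Gamma$ contributed by edges with head in $U_j\setminus U_{j+1}$. By \eqref{E-nj}, a non-tree edge $e$ with head in $U_j$ and key at most $t_j$ satisfies
\[
\gap(e)\le n_j-n_{j+1}\le n_{j+1}+1\le q(e).
\]
So $e$ is counted in $\Gamma_j$, and the parameter $k$ of phase $j$ is at most $2q(e)$. In particular, phase $0$ takes $O(n+\Gamma_0)$ time.

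For $j\ge1$, let $R_j$ be the number of candidates with tag at most $t_j$. If $B>R_j$, then $\eta>t_j$. By Lemma~\ref{L-correct}, the non-tree edges of $H$ of key at most $t_j$ then represent distinct non-tree edges of the input, with the same heads, keys and gaps. The subroutine therefore needs $O(n_j+\Gamma_j)$ steps. Since $B$ doubles, all attempts of the phase together take $O(n_j+R_j+\Gamma_j)$ time.

The incoming lists contribute $\operatorname{in}(U_j,r_j)$ to $R_j$. An outgoing entry is counted in at most one $R_j$ and is passed by a pointer at most once. If either happens and its tail is in $A_l\setminus A_{l+1}$, its key is at most $t_l$. For $l<J$ its weight is then at most $t_l-a_{l+1}\le r_{l+1}$, so it is counted in $\operatorname{out}(A_l,r_{l+1})$. For $l=J$ it is one of the $n-1$ edges leaving $s$.
\end{proof}

\section{Performance with arbitrary edge costs}\label{S-opt}

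Throughout this section the input is $\K_n(F)$ with $F$ continuous, and all implied constants are absolute.

\subsection{Near ties}

\begin{lemma}\label{L-gamma}
$\E[\ee^{\Gamma/6}]\le2^{n}$.
\end{lemma}

\begin{proof}
Condition on the set of weights in each outgoing list. Examine the edges in Spira's order, revealing the head of an edge only when it is examined. Suppose that $q\ge1$ vertices are still missing and the next edge leaves $u$. Its head is uniform among the vertices other than $u$ that have not yet appeared in $\Out[u]$. Let $\omega$ be their number. They include all $q$ missing vertices. So the edge is a tree edge with probability $q/\omega$, and for each $g$ it is a non-tree edge of gap $g$ with probability at most $1/\omega$.

Let $\Gamma'$ be the part of $\Gamma$ seen so far, and let $i$ be the number of tree edges seen so far. In one step, $\ee^{\Gamma'/6}2^{-i}$ is multiplied by a factor of conditional mean at most
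\[
1-\frac{q}{2\omega}+\frac1\omega\sum_{g=1}^q\Big(\ee^{1/6}(q/g)^{1/6}-1\Big)
\le1+\frac q\omega\Big(\frac65\,\ee^{1/6}-\frac32\Big)\le1 .
\]
Hence $\ee^{\Gamma'/6}2^{-i}$ is a supermartingale. When the last vertex is found, $\Gamma'=\Gamma$ and $i=n-1$.
\end{proof}

\subsection{The number of edges read}
We compare both $X$ and $\OPT$ with the random variable
\[
\Phi=n\sum_{j=1}^J n_jF(r_j).
\]

\begin{lemma}\label{L-phi}
For every $x\ge0$, with probability at least $1-\ee^{-x}$ we have $X=O(n+\Phi+x)$ and $\Phi=O(\OPT+x)$.
\end{lemma}

\begin{proof}
The sets $A_j,U_j$ and the numbers $r_j$ depend on the weights, so we take a union bound over their possible values.

Call $F(c(e))$ the \emph{quantile} of $e$. The quantiles are independent and uniform on $[0,1]$. A \emph{chain} is a sequence of vertex sets $S_1\supseteq\dots\supseteq S_J$ with $n_j/2\le|S_j|\le3n_j$. The sequences $(A_{j-1})$, $(A_j)$, $(U_j)$ and $(U'_j)$ are chains. A chain is determined by the number of sets containing each vertex. These numbers sum to at most $3n$, so there are at most $\binom{4n}{n}\le16^n$ chains. A \emph{grid point} is a multiple of $n^{-2}$ in $[0,1]$. There are $\ee^{O(n)}$ ways to choose $2J$ grid points.

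\emph{Upper bound.} Fix a chain and grid points $p_1,\dots,p_J$. Let $Z$ be the sum over $j$ of the number of edges with tail in $S_j$ and quantile at most $p_j$. Consider an edge whose tail lies in exactly $l$ of the sets, and let $z$ be its contribution to $Z$. If it is first counted at index $j$, then $z\le l-j+1$. Hence $\E[\ee^{z/2}]\le1+\sum_{j\le l}p_j\ee^{(l-j+1)/2}$. By independence, and since $n_l\le2^{j-l}n_j$ for $l\ge j$,
\[
\ln\E[\ee^{Z/2}]\le n\sum_jp_j\sum_{l\ge j}3n_l\,\ee^{(l-j+1)/2}\le30\,n\sum_jn_jp_j .
\]
So $Z\le60\,n\sum_jn_jp_j+2y$, except with probability $\ee^{-y}$. The same holds for heads in place of tails. Taking $y=x+O(n)$, these bounds hold for all choices at once, except with probability $\ee^{-x}/2$. Rounding each $F(r_j)$ up to a grid point gives $X=O(n+\Phi+x)$.

\emph{Lower bound.} Fix two chains $(S_j)$ and $(S'_j)$, and disjoint open intervals $I_1,\dots,I_J$ whose endpoints are grid points. For each $j$ fix one of the conditions ``the tail is in $S_j$'' and ``the head is in $S'_j$''. Let $Z$ count the edges that, for some $j$, have quantile in $I_j$ and satisfy the $j$-th condition. Then $Z$ is a sum of independent indicators, with mean $\mu\ge\frac n4\sum_jn_j|I_j|$. As $\E[\ee^{-Z}]\le\ee^{-\mu/2}$, we have $Z\ge\mu/2-y$ except with probability $\ee^{-y}$. Again $y=x+O(n)$ makes this hold for all choices, except with probability $\ee^{-x}/2$.

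Now take the chains $(A_j)$ and $(U_j')$. Let $I_j$ be the largest such interval inside $(F(r_{j-1}),F(r_j))$, possibly empty. Choose the conditions by applying Lemma~\ref{L-verify} to an optimal algorithm. Then $\OPT\ge Z$. Summation by parts and \eqref{E-nj} give
\[
n\sum_jn_j|I_j|\ \ge\ n\sum_j(n_j-n_{j+1})F(r_j)-2\ \ge\ \Phi/2-2 .
\]
Thus $\OPT\ge\Phi/16-x-O(n)$. Since $\OPT\ge n-1$, the claim follows.
\end{proof}

\begin{theorem}\label{T-main}
There is an absolute constant $K$ such that, for every $n\ge2$, every continuous $F$ and every $x\ge0$, the running time on $\K_n(F)$ satisfies
\[
T\le K(n+\Phi+x)\qquad\text{and}\qquad T\le K(\OPT+x)
\]
with probability at least $1-\ee^{-x}$. Moreover, $\E[T]$ and $\E[\OPT]$ are both $\Theta(n+\E[\Phi])$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L-gamma} and Markov's inequality, $\Gamma=O(n+x)$ except with probability $\ee^{-x}/2$. Combine this with Lemma~\ref{L-time} and with Lemma~\ref{L-phi} for $x+1$. Integrating the tails gives $\E[T]=O(n+\E[\Phi])$ and $n+\E[\Phi]=O(\E[\OPT])$. Finally, $\OPT\le T$, because our algorithm is a correct scanning algorithm.
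\end{proof}

\section{Performance with Weibull and other edge costs}\label{S-doubling}

\subsection{The distances}
Let $\Psi(y)=-\ln(1-F(y))$, so that $F\le\Psi$ and $\Psi(y)=0$ for $y\le0$. Put
\[
\Lambda(t)=\sum_{u\in V}\Psi(t-d(u)).
\]
The next lemma is a form of Sellke's construction for epidemics \cite{Sel}. For exponential weights it is the description of the distances given in \cite{DP,Jan}.

\begin{lemma}\label{L-sellke}
The variables $\xi_k=(n-k)\big(\Lambda(d_{k+1})-\Lambda(d_k)\big)$, for $1\le k<n$, are independent $\EXP(1)$ variables.
\end{lemma}

\begin{proof}
Condition on $v_1,\dots,v_k$ and $d_1,\dots,d_k$. The edges from these vertices to the other $n-k$ are independent, and those leaving $v_i$ are conditioned to be heavier than $d_k-d_i$. Let $\Lambda_k(t)=\sum_{i\le k}\Psi(t-d_i)$. For $t\ge d_k$, the conditional probability that $d_{k+1}>t$ is $\exp(-(n-k)(\Lambda_k(t)-\Lambda_k(d_k)))$. This is continuous in $t$, and $\Lambda_k=\Lambda$ up to $d_{k+1}$. So $\xi_k$ is $\EXP(1)$ given the past.
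\end{proof}

Thus $\Lambda(d_k)=\sum_{i<k}\xi_i/(n-i)$. It follows that
\begin{equation}\label{E-moments}
\E[\Lambda(t_j)]=j\ln2+O(1),\qquad \operatorname{Var}[\Lambda(t_j)]\le2,\qquad \E[\Lambda(a_j)]\le2^{1-j}\quad(j\ge1).
\end{equation}
Also, for every $t$ and $k$,
\begin{equation}\label{E-two}
k\,\Psi(t-d_k)\le\Lambda(t),\qquad\sum_{j=1}^Jn_j\Psi(t-a_j)\le2\Lambda(t).
\end{equation}
The second inequality holds because $A_j\setminus A_{j+1}$ has at least $n_j/2$ vertices, each of distance at most $a_j$.

\subsection{Doubling distributions}

\begin{theorem}\label{T-doubling}
For every continuous $F$ we have $\E[T]=O(n\log n)$. If $F$ is doubling with constant $C$, then $\E[T]=O(n\log C)$, and $T=O(C(n+x))$ with probability at least $1-\ee^{-x}$.
\end{theorem}

\begin{proof}
By \eqref{E-moments} and \eqref{E-two}, for $1\le h\le J$,
\begin{equation}\label{E-first}
\E\Big[\sum_{j\le h}n_jF(r_j)\Big]\le2\,\E[\Lambda(t_h)]=O(h).
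\end{equation}
Taking $h=J$ proves the first claim.

If $F$ is doubling, then $F(y+y')\le C(\Psi(y)+\Psi(y'))$ for $y,y'\ge0$. Write $r_j=(a_i-a_j)+(t_j-a_i)$ with $i=\lceil j/2\rceil$. By \eqref{E-two},
\[
n_jF(r_j)\le C\big(\Lambda(a_i)+2^{i-j}\Lambda(t_j)\big),
\]
which has mean $O(Cj2^{-j/2})$. Use this for $j>4\log_2C$, and use \eqref{E-first} for smaller $j$. This gives $\E[\Phi]=O(n\log C)$.

For the tail bound, write $r_j=(t_0-a_j)+(t_j-t_0)$ instead. At least $n/2$ vertices have distance at most $t_0$, so \eqref{E-two} gives
\[
\Phi\le2Cn\,\Lambda(t_0)+2C\sum_{j=1}^Jn_j\Lambda(t_j).
\]
In the first term each $\xi_i$ has coefficient at most $4C$. The variable $\xi_i$ occurs in $\Lambda(t_j)$ only if $n_{j+1}<n-i$, and then $n_j<2(n-i)$. These $n_j$ sum to at most $4(n-i)$, so the coefficient of $\xi_i$ in the second term is at most $8C$. Hence $\Phi\le12C\sum_i\xi_i$. Since $\E[\exp(\frac12\sum_i\xi_i)]\le2^n$, Theorem~\ref{T-main} completes the proof.
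\end{proof}

\begin{remark}\rm
Wilson and Zwick call $(u,v)$ \emph{pertinent} if $c(u,v)\le2(t_0-d(u))$ or $c(u,v)<2(d(v)-t_0)$. Every pertinent edge that does not leave $s$ is counted by $X$ once each $r_j$ is replaced by $2r_j$. The upper bound in the proof of Lemma~\ref{L-phi} holds for all thresholds. So for doubling $F$ there are $O(C^2(n+x))$ pertinent edges, except with probability $\ee^{-x}$. This proves their conjecture on the number of pertinent edges for Weibull weights.
\end{remark}

\begin{remark}\rm
The failure probability cannot be made $\ee^{-\omega(n)}$. Take $\EXP(1)$ weights and fix $\lambda>0$. For $k=\lceil n/2\rceil$, we have $d_{k+1}-d_k\ge4\lambda/n$ with probability at least $\ee^{-\lambda n}$. Given the distances, the edges $(v_i,v_{i'})$ with $i'<i$ are independent $\EXP(1)$ variables. So with high conditional probability, each of $\{v_1,\dots,v_k\}$ and its complement spans at least $\lambda n/3$ edges lighter than $4\lambda/n$. The argument of Lemma~\ref{L-verify} then gives $\OPT\ge\lambda n/3$.
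\end{remark}

\subsection{Doubling is necessary}
If $F$ is far from doubling, many vertices are reached by a moderately light edge preceded by a heavier one. The next proof exchanges these two edges. It concludes that the closest vertices must have many outgoing edges of small key.

\begin{lemma}\label{L-necessary}
There are absolute constants $\varepsilon,D_0>0$ with the following property. Let $F$ be continuous, with $F(z)>0$ and $F(2z)<1$, and let $n$ be large enough in terms of $F(z)$. Suppose that $n\Psi(\alpha)\le\varepsilon$ and $n\Psi(2\alpha)\ge D$ for some $\alpha>0$ and $D_0\le D\le n$. Then
\[
\E[\Phi]=\Omega\big((1-F(2z))\,n\log D\big).
\]
\end{lemma}

\begin{proof}
Let $j=\lfloor\frac13\log_2D\rfloor$ and $t=t_j$. For a large absolute constant $\kappa$, the following three events hold together with probability at least $1/2$.
\begin{enumerate}
\item $l/\kappa\le\xi_1+\dots+\xi_l\le\kappa l$ for all $1\le l<n$. This follows from the strong law of large numbers.
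\item $j/2\le\Lambda(t)\le j$. This follows from \eqref{E-moments} when $D_0$ is large.
\item $d_n\le2z$. A given vertex is farther than $2z$ with probability at most $(1-F(z)^2)^{n-2}$.
\end{enumerate}
Assume these events, and set $\varepsilon=1/(2\kappa)$. Let $N(w)$ be the number of vertices at distance at most $w$. Then $\Lambda(w)=\int N(w-y)\,d\Psi(y)$. The first event gives
\begin{equation}\label{E-renewal}
N(w)\le1+\kappa n\Lambda(w),\qquad\text{and}\qquad n\Lambda(w)\le2\kappa N(w)\ \text{ if }N(w)\le n/2 .
\end{equation}
The range $y\le\alpha$ contributes at most $\varepsilon N(w)/n$ to $\Lambda(w)$. The first inequality therefore yields
\begin{equation}\label{E-step}
N(w)\le2+2\kappa n\int_{y'>\alpha}N(w-y')\,d\Psi(y').
\end{equation}

Choose $\beta>\alpha$ with $\Psi(\beta)=j/n_j$. Since $N(t-y)\Psi(y)\le\Lambda(t)\le j$, we have $N(t-\beta)\le n_j$ and $N(t-2\alpha)\le jn/D$. Put
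\[
I=\int_{\alpha<y\le\beta}N(t-y)\,d\Psi(y),\qquad E=\int_{y>\beta}N(t-y)\,d\Psi(y),
\]
so that $j/2\le\Lambda(t)\le\varepsilon+I+E$. Substitute \eqref{E-step} into $I$, and split the resulting double integral at $y'=\beta$. For $y'\le\beta$, use $N(t-y-y')\le jn/D$. For $y'>\beta$, integrate over $y$ first. This gives at most $\Lambda(t-y')$, which is at most $2\kappa N(t-y')/n$ by \eqref{E-renewal}. Hence
\[
I\le\frac{2j}{n_j}+2\kappa n\cdot\frac{jn}{D}\Big(\frac{j}{n_j}\Big)^2+4\kappa^2E .
\]
The middle term is at most $8\kappa j^34^j/D$. For large $D_0$ the first two terms are at most $1$ each, and so $E=\Omega(j)$.

Only vertices of $A_j$ contribute to $E$, so $E\le\sum_{u\in A_j}\Psi(t-d(u))$. Since $F\ge(1-F)\Psi$ and $t\le2z$,
\[
(1-F(2z))E\le\sum_{u\in A_j}F(t-d(u))\le\sum_{l=j}^{J-1}(n_l-n_{l+1})F(r_{l+1})+F(r_J)\le\frac{3\Phi}n .\qedhere
\]
\end{proof}

\begin{theorem}\label{T-dichotomy}
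Fix a continuous distribution $F$ on $(0,\infty)$, and let $a$ be the infimum of its support.
\begin{enumerate}
\item[(i)] If $F$ is doubling, or $F(2a)=1$, then $T=O(n+x)$ with probability at least $1-\ee^{-x}$.
\item[(ii)] Otherwise $\limsup_n\E[\OPT]/n=\infty$. If moreover $a>0$, then $\E[\OPT]=\Theta(n\log n)$.
\item[(iii)] For weights $\EXP(1)^\sigma$, with any $\sigma>0$ and $n$ large enough, $\E[T]$ and $\E[\OPT]$ are $\Theta((1+1/\sigma)n)$, with absolute implied constants.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The doubling case is Theorem~\ref{T-doubling}. If $F(2a)=1$, all distances other than $d_1$ lie in $[a,2a]$. Then $r_j\le a$ for $j<J$, so $\Phi\le n$.

(ii) Since $F(2a)<1$, any $z$ slightly above $a$ satisfies the hypothesis of Lemma~\ref{L-necessary}. If $a>0$, apply the lemma with $\alpha=a$ and $D=n\min(1,\Psi(2a))$. If $a=0$, there is a sequence $\alpha\to0$ along which $F(2\alpha)/F(\alpha)\to\infty$, and hence $\Psi(2\alpha)/\Psi(\alpha)\to\infty$. Apply the lemma with $n=\lfloor\varepsilon/\Psi(\alpha)\rfloor$ and $D=n\Psi(2\alpha)\to\infty$. In both cases Theorems~\ref{T-main} and~\ref{T-doubling} give the claim.

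(iii) Here $\Psi(y)=y^{1/\sigma}$. By the concavity of $1-\ee^{-y}$, we have $F(2y)\le2^{1/\sigma}F(y)$, which gives the upper bound. The lower bound is trivial unless $\sigma$ is small. In that case apply Lemma~\ref{L-necessary} with $F(2z)=1/2$, $n\Psi(\alpha)=\varepsilon$ and $D=\varepsilon2^{1/\sigma}$.
\end{proof}

\section{All-pairs shortest paths}\label{S-apsp}

\begin{theorem}\label{T-apsp}
Let $F$ be as in Theorem~\ref{T-dichotomy}(i). Given the unsorted weight matrix of $\K_n(F)$, a deterministic comparison-addition algorithm solves APSP in $O(n^2)$ time, in expectation and with probability at least $1-\ee^{-n}$.
\end{theorem}

\begin{proof}
By repeated selection, split each list in $O(n)$ time into blocks of sizes $1,2,4,\dots$, so that the entries of each block are lighter than those of the next. The blocks are the levels of a binary heap, so phase $0$ needs no change.

In the later phases, compute tags and advance pointers using the \emph{rounded} weight of an entry, which is the smallest weight in its block. The lists are sorted by rounded weight. Rounding only lowers tags, and it at most doubles the number of entries of a list below any threshold. A pointer may now pass an edge that is still needed. So for each vertex $v$ we remember the passed edge into $v$ with the smallest key, and we treat it as selected when building $H$. Lemmas~\ref{L-correct} and~\ref{L-time} then hold as before. Run the algorithm from every source, and apply Theorem~\ref{T-dichotomy}(i) with $x=2n$ and a union bound. The expectation follows by integrating the tail.
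\end{proof}

\section{Replacing the priority queue}\label{S-core}

We now prove Theorem~\ref{T-core}. In this section distances, keys and gaps refer to $H$. The algorithm runs many small searches ahead of a global clock. A search that has explored $b$ nodes waits in a soft heap with error $2^{-\Theta(b)}$. The wait costs $O(b)$, which is no more than the exploration did. It ensures that, apart from a few exceptions, a large search can be wasted only because of a very near tie.

\subsection{The tree of walks}
A \emph{node} is a walk $Pe$ from $s$, where $e$ is its last edge and $P$ may be empty. Its key is its length, and its head is the head of $e$. It has the children $Pe'$, where $e'$ is a child of $e$ in the heap containing $e$. It also has the \emph{extension} $Pef$ as a child, where $f$ is the lightest edge leaving its head, if there is one. The nodes form a heap-ordered tree of degree at most $3$, whose root is the lightest edge leaving $s$. A node is stored as the edge $e$ and the length of $P$.

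Call $Pe$ \emph{genuine} if $P$ is a shortest path. Genuine nodes correspond one-to-one to the edges with reachable tails, and have the same keys. The parent of a genuine node is genuine. A child of a genuine node $Pe$ is genuine, unless it is the extension and $e$ is a non-tree edge.

The algorithm keeps labels $\ell(v)\ge d(v)$, initially $\ell(s)=0$ and $\ell(v)=\infty$ otherwise. To \emph{record} a node is to lower the label of its head to its key, if the key is smaller, and to remember the responsible edge. The \emph{pruned tree} omits the extension, with all its descendants, of every node whose key exceeds the label of its head. Genuine nodes are never pruned.

\subsection{Description of the subroutine}
For $i\ge0$, let $Q_i$ be a soft heap with error parameter $\varepsilon_i=2^{-2^i-5}$, created when first needed. A \emph{search} has a root node and a level. To \emph{raise} a search to level $i$, we do the following.
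\begin{quote}
Select the set $Y_i$ of the $2^i$ smallest nodes in the pruned subtree of its root, and then record them. Let $\rho_i$ be the largest key in $Y_i$, and insert the search into $Q_i$ as an item of key $\rho_i$. If the subtree has fewer than $2^i$ nodes, record them all and \emph{drop} the search.
\end{quote}
A new search is immediately raised to level $0$. An item is \emph{released} at the first moment that it is corrupted or deleted, and it then waits to be handled. A corrupt item stays in its heap until it is deleted.

The algorithm sets a \emph{clock} $\tau$ to $0$, starts one search at the root of the tree, and repeats the following step.
\begin{enumerate}
\item If a released item is waiting, handle it. Let $i$ be the level of its search.
\begin{enumerate}
\item If $i\ge1$ and $\rho_{i-1}<\tau$, \emph{retire} the search. That is, traverse the nodes of key less than $\tau$ in its pruned subtree, and start a new search at each of their unpruned children of key at least $\tau$.
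\item Otherwise raise the search to level $i+1$.
\end{enumerate}
\item If no item is waiting, set $\tau$ to the smallest current key in all the heaps, and delete an item with this key. If all heaps are empty, set $\tau=\infty$ and stop.
\end{enumerate}
After every $\nu$ elementary steps, and on stopping, the algorithm counts the vertices with $\ell(v)<\tau$. If there are at least $k$, it returns the $k$ with the smallest labels.

\subsection{Correctness of the subroutine}

\begin{lemma}\label{L-clock}
The clock never decreases, and $\ell(v)=d(v)$ whenever $d(v)<\tau$. The root of every search is genuine. A retirement at level $i$ traverses only genuine nodes of $Y_i$.
\end{lemma}

\begin{proof}
We use induction on the steps. All current keys in the heaps, and the original keys of all waiting items, are at least $\tau$. Indeed, an item is uncorrupted until it is released, new roots have key at least $\tau$, and $\rho_{i+1}\ge\rho_i$ because the pruned tree only shrinks. So the clock never decreases.

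Every genuine node has either been traversed, and hence recorded, or lies in the subtree of a search that has not been retired. In the second case it has been recorded if the search was dropped or if its key is less than the latest $\rho_i$ of the search. When the clock moves, no item is waiting. Every search that is neither retired nor dropped then has an uncorrupted item in a heap, so its latest $\rho_i$ is at least the new $\tau$. Thus all genuine nodes of key less than $\tau$ have been recorded, which proves the claim about labels.

Consequently, the extension of a genuine non-tree edge of key less than $\tau$ is pruned. A retirement therefore meets only genuine nodes. Those that it traverses have key less than $\tau\le\rho_i$, so they are in $Y_i$.
\end{proof}

It follows that the output is correct, and that it is returned within $O(\nu)$ steps after the clock first exceeds $t$. The periodic counts cost only a constant factor.

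\subsection{Complexity of the subroutine}
Consider any finite part of the execution during which $\tau\le t$. Let $m$ be the number of edges of key at most $t$. A search whose highest level is $L$ has \emph{weight} $1+2+\dots+2^L<2^{L+1}$. Let $W$ be the total weight of all searches.

Selection, soft heap operations and retirement at level $i$ each cost $O(2^i)$. To move the clock we store, for each $i$, the minimum over $Q_i,Q_{i+1},\dots$. These minima are updated in $O(i+1)$ time after an operation on $Q_i$. So the time spent is $O(W)$. Since fewer than $k\le\nu$ of the $m$ edges are tree edges, the next lemma completes the proof of Theorem~\ref{T-core}.

\begin{lemma}
$W=O\big(1+m+\sum_e\log_2(2k/\gap(e))\big)$, where the sum is over the non-tree edges of key at most $t$.
\end{lemma}

\begin{proof}
Every search but the first starts at a child of a traversed node, and no node is traversed twice. So there are at most $3m+1$ searches. Those with $L\le1$ have total weight $O(m+1)$.

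\emph{Early releases.} Let $b_i=2^{2^i}$. Let $\Theta_i$ consist of $t$ and of every $\lceil k/b_i\rceil$-th distance among the $k$ smallest, so that $|\Theta_i|\le2b_i$. The release of an item of key $\rho$ from $Q_i$, at clock value $\tau$, is \emph{early} if $[\tau,\rho)$ meets $\Theta_i$. If it is not early, then $\rho\le t$, and $[\tau,\rho)$ contains fewer than $k/b_i$ vertex distances.

Let $N_i$ be the number of insertions into $Q_i$, and fix $\theta\in\Theta_i$. An item of key greater than $\theta$ cannot be deleted while $\tau\le\theta$. So all such items released while $\tau\le\theta$ are still in $Q_i$, and corrupt, at the last moment when $\tau\le\theta$. There are at most $\varepsilon_iN_i$ of them. Hence $Q_i$ has at most $2b_i\varepsilon_iN_i=N_i/16$ early releases. The searches with $L\ge2$ that have an early release at level $L-2$ or $L-1$ therefore have total weight at most
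\[
\sum_i2^{i+3}N_i/16\le W/2 .
\]

\emph{The remaining searches.} Consider any other search with $L\ge2$. Let $\tau'$ and $\tau''$ be the clock values at its releases from $Q_{L-2}$ and $Q_{L-1}$. The clock does not move while an item waits, so $Y_{L-1}$ was computed at clock value $\tau'$. The search was not retired at level $L-1$, so $\tau''\le\rho_{L-2}$. Hence
\[
[\tau',\rho_{L-1})\subseteq[\tau',\rho_{L-2})\cup[\tau'',\rho_{L-1}).
\]
This interval contains fewer than $2k/b_{L-2}$ vertex distances, and $\rho_{L-1}\le t$. We charge the weight of the search to genuine nodes of $Y_{L-1}$.

If all $2^{L-1}$ nodes of $Y_{L-1}$ are genuine, we charge $4$ to each. Otherwise $Y_{L-1}$ contains a genuine node, corresponding to a non-tree edge $e=(u,v)$, whose extension was not pruned at clock value $\tau'$ and has key at most $\rho_{L-1}$. At that moment $\ell(v)\ge\key(e)>d(v)$, so Lemma~\ref{L-clock} gives $d(v)\ge\tau'$. Also $\key(e)<\rho_{L-1}$. Therefore $\gap(e)<2k/b_{L-2}$, that is,
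\[
2^{L+1}<8\log_2(2k/\gap(e)).
\]
We charge the whole weight to this node.

No node is charged by two searches. The searches whose subtrees contain a given node form a sequence, each created by the retirement of the previous one. A search that charges the node is the last in this sequence. Indeed, either it is never retired, or it is retired at level $L$ with $\rho_{L-1}<\tau$, and then the node is traversed. Altogether,
\[
W\le O(m+1)+W/2+4m+8\sum_e\log_2(2k/\gap(e)).\qedhere
\]
\end{proof}

\section{Lower bound for forward-backward algorithms}\label{S-lower}

Theorem~\ref{T-dichotomy}(ii) gives an $\Omega(n\log n)$ lower bound for scanning algorithms. We now allow the queries of \cite{WZ}, together with their backward versions. An algorithm may ask for the weight of any edge, for the $i$-th entry of any $\Out[u]$, or for the $i$-th entry of any $\In[v]$. Each query \emph{probes} one edge. In this section weights may be equal, and the order of equal weights in a list is an arbitrary part of the input. A verification algorithm is given a tree and may guess its queries. It must never accept a tree that is not a tree of shortest paths.

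\begin{theorem}\label{T-lower}
Let each edge independently have weight $1$ with probability $p=\sqrt{\ln n/(16n)}$, and weight $3$ otherwise. With probability $1-o(1)$, every verification algorithm must make at least $(n\ln n)/40$ queries before accepting a tree of shortest paths, whatever the order of equal weights.
\end{theorem}

\begin{proof}
Call the edges of weight $1$ \emph{light}, and let $\Delta=np$. With high probability, every vertex has $(1+o(1))\Delta$ light outgoing edges and $(1+o(1))\Delta$ light incoming edges. Let $A$ and $U$ be the sets of vertices at distance $1$ and $3$. Given $A$, each vertex outside $A\cup\{s\}$ lies in $U$ independently with probability $(1-p)^{|A|}=n^{-1/16+o(1)}$. So $|U|=n^{15/16+o(1)}$ with high probability.

Suppose that a tree is accepted after fewer than $(n\ln n)/40$ queries. There are $(1+o(1))(n\ln n)/16$ light edges with tail in $A$, and $n^{23/16+o(1)}$ with head in $U$. So there are $n^{39/16+o(1)}$ pairs of unprobed light edges $(u,v')$, $(u',v)$ with $u\in A$ and $v\in U$.

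Discard a pair if $(u,v)$ or $(u',v')$ was probed. This removes $O(\Delta^2)$ pairs per query. Also discard it if $u'=v'$ or if $(u',v')$ is light. This removes $O(\Delta^2)$ pairs for each of the $O(\Delta^2)$ edges $(u,v')$. Only $n^{2+o(1)}$ pairs are discarded, so some pair remains. For this pair, $(u,v)$ and $(u',v')$ are unprobed and have weight $3$.

Give $(u,v)$ and $(u',v')$ weight $1$, and give $(u,v')$ and $(u',v)$ weight $3$. Exchange $v$ and $v'$ in $\Out[u]$ and in $\Out[u']$. Exchange $u$ and $u'$ in $\In[v]$ and in $\In[v']$. The lists remain sorted, and every query has the same answer as before. But $v$ is now at distance at most $2$, through $u$. Its path in the tree either has three edges or is the unchanged edge $(s,v)$, so it still has length at least $3$. The algorithm therefore accepts a wrong tree.
\end{proof}

\section{Concluding remarks and open problems}\label{S-concl}

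For continuous i.i.d.\ weights, a single algorithm matches every scanning algorithm up to a constant factor. Among fixed continuous distributions with support reaching $0$, linear time is possible exactly for the doubling ones. The optimality in Theorem~\ref{T-main} is with respect to scanning algorithms only, and we have not treated undirected graphs or given upper bounds for distributions with atoms.

Lemma~\ref{L-gamma} uses only end-point independence, but Lemma~\ref{L-phi} uses i.i.d.\ weights. Is there an algorithm that runs in $O(\OPT)$ time for every end-point independent distribution with generic weights?

The all-pairs part of the question of Wilson and Zwick also remains open. Theorem~\ref{T-lower} shows that an $o(n^2\log n)$ algorithm for the end-point independent model cannot simply treat each source separately using the sorted lists. We do not know whether such an algorithm exists, even for uniform weights on $[1,3]$.

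\end{document}
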